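\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Inv}{\mathsf{I}}
\newcommand{\Had}{\mathsf{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{What Is the Exact Delivery Latency of D2D-Aided Fog Networks with Small Edge Caches?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Content delivery is studied in a Fog-Radio Access Network (F-RAN) with cache-enabled Edge Nodes (ENs), fronthaul links to the cloud, and out-of-band Device-to-Device (D2D) broadcast links. Apart from special cases, the minimum Normalized Delivery Time (NDT) of this system has been known only to within a factor of two. This work determines it exactly for $n$ ENs and $n$ users when the caches jointly hold at most one copy of the library and the larger $r$ of the fronthaul and D2D rates satisfies $r+1/r\geq n-2$. The last condition always holds for $n=3$ and $n=4$, and these two networks are also solved under pipelined delivery. For every $n\geq4$ the optimal trade-off has infinitely many linear pieces, so no finite linear program describes it. The optimal strategies align interference along rational curves of channel matrices, generated by alternating matrix inversion with entrywise inversion. The converse holds for all codes, network sizes, and cache sizes. It extends the cut-set bound to cuts that contain a fractional number of users.
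\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{n} F-RAN can manage interference with the contents cached at the ENs, with messages sent by the cloud over fronthaul links, and with messages exchanged by the users over D2D links. Fronthaul and D2D messages shorten the wireless transmission, but take time themselves. Karasik, Simeone, and Shamai \cite{karasik} asked how much latency such cooperation can save. They found the minimum NDT for two ENs and two users, and showed that time sharing among interference alignment, zero-forcing, cloud precoding, and compress-and-forward is within a factor of two of the optimum in general. They noted that their optimal scheme for two users is difficult to extend.

The difficulty is already present when the caches jointly hold exactly one copy of the library, which is the case around which the strategies of \cite{karasik} are built. The wireless network is then an X-channel. The question is how much of its interference can be removed by a given amount of cooperation, and this is the question addressed here.

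\textbf{Related Work:} Transmitter caching for interference management was introduced in \cite{mn}, and the F-RAN model without D2D links in \cite{sengupta}. The X-channel without cooperation was solved in \cite{cj}; constant channels are handled by real interference alignment \cite{motahari,ma}. Rate-limited cooperation in interference channels, where each transmitter has a single message, was studied in \cite{wangtse,ntranos,kananian}. The trade-offs determined there are attained by time sharing between no cooperation and full cooperation. Infinitely many linear pieces appear in the three-user MIMO interference channel as a function of the antenna ratio \cite{wgj}, with converses based on chains of genie signals \cite{wgj,wsj}.

Several tools are taken from other areas. The Cauchy--Vandermonde decoding used below is that of cross-subspace alignment \cite{csa}, and coding across related channel matrices goes back to ergodic alignment \cite{ergodic}. The dynamics of matrix inversion and entrywise inversion on circulant matrices was worked out in \cite{bv,bk}. Conditionally independent copies were used to prove non-Shannon inequalities in \cite{zy} and sumset bounds in \cite{kt}. The two operations on subspace configurations used in the converse are reflection functors \cite{bgp}, and the resulting fractional cut sizes are known from the theory of sums of projections \cite{krs}. The four subspace problem has recently been connected to a capacity problem in distributed computation \cite{sun}.

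\textbf{Main Contributions:} First, we construct a family of strategies that use either the fronthaul or the D2D links and improve on time sharing for every $M=K\geq3$. Second, for any numbers $M$ of ENs and $K$ of users, we prove that the cut-set bound remains valid at certain non-integer cut sizes. Third, we show that the two bounds coincide. For $M=K=n$, fractional cache size $\mu\leq1/n$, and $r=\max\{r_F,r_D\}$ with $r+1/r\geq n-2$, the minimum NDT is
\begin{equation}\label{eq:main}
\delta^*(\mu,r_F,r_D)=1+\frac{1-n\mu}{r_F}+n\mu\,\frac{G_n(r)}{r},
\end{equation}
where $G_n$ is an explicit piecewise linear interpolation of $r/(1+r)$. The general problem is not settled. For $M\neq K$, for $\mu>1/M$, and for $n\geq5$ with $r+1/r<n-2$, we do not prove matching bounds.

\textbf{Organization:} Sec.~\ref{sec:model} recalls the model, and Sec.~\ref{sec:schemes} presents the delivery strategies. Bounds for serial delivery are given in Sec.~\ref{sec:bounds} and are matched in Sec.~\ref{sec:char}. Sec.~\ref{sec:pipe} treats pipelined delivery, and Sec.~\ref{sec:concl} concludes. Longer proofs are in the Appendix.

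\textbf{Notation:} We write $[A]=\{1,\ldots,A\}$, and $e_i$ for the $i$th standard basis vector. Logarithms are to base two.

\section{System Model}\label{sec:model}
The model is that of \cite{karasik}. A library holds $N\geq K$ independent uniform files $W_1,\ldots,W_N$ of $L$ bits. User $k\in[K]$ receives
\begin{equation}
y_k[t]=\sum_{m=1}^M h_{km}x_m[t]+z_k[t],
\end{equation}
where $\mathbb E|x_m[t]|^2\leq P$ and the noise is i.i.d. $\mathcal{CN}(0,1)$. The entries of $\mathbf H=(h_{km})$ are drawn i.i.d. from a density on $\mathbb C$. They are constant during delivery and known to all nodes.

\subsection{Caching, Delivery, and D2D Transmission}
Before the demands and $\mathbf H$ are known, EN $m$ stores a function $s_{m,k}$ of each file $W_k$, with $H(s_{m,k})\leq\mu L$. Each user then requests a file. Under serial delivery, the cloud first sends to each EN $m$ a function $\mathbf u_m$ of the library, with $H(\mathbf u_m)\leq T_FC_F$. Next, each EN transmits $T_E$ symbols that depend on its cache and on $\mathbf u_m$. Finally, for $t\in[T_D]$, user $k$ broadcasts a function $v_k[t]$ of its received signal and of all earlier broadcasts. Its whole message satisfies $H(\mathbf v_k)\leq T_DC_D$. Each user decodes from its received signal and the broadcasts. For almost every $\mathbf H$, the worst-case error probability $P_e$ must vanish as $L\to\infty$.

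\subsection{Performance Metric}
Let $C_F=r_F\log P$ and $C_D=r_D\log P$. The edge NDT is $\delta_E=\lim_{P\to\infty}\lim_{L\to\infty}T_E\log(P)/L$, for almost every $\mathbf H$, and $\delta_F,\delta_D$ are defined in the same way. The minimum NDT $\delta^*(\mu,r_F,r_D)$ is the infimum of $\delta_F+\delta_E+\delta_D$. We call $\phi_F=r_F\delta_F$ and $\phi_D=r_D\delta_D$ the fronthaul and D2D \emph{loads}. Limits of achievable triples $(\delta_E,\phi_F,\phi_D)$ are also called achievable. By file splitting, convex combinations of achievable tuples $(\mu,\delta_E,\phi_F,\phi_D)$ are achievable \cite[Lemma 1]{sengupta}.

\subsection{Pipelined Transmission}
Under pipelined delivery all links are active during the same $T$ symbols, and each node uses only what it has already received. The infimum of the normalized duration is denoted by $\delta_{\rm P}^*(\mu,r_F,r_D)$.

\section{Delivery Strategies Based on Alignment Along Curves}\label{sec:schemes}
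In this section $M=K=n\geq3$ and $\mu=1/n$. The strategies are indexed by the numbers
\begin{equation}\label{eq:alpha}
\alpha_0=0,\qquad \alpha_1=1,\qquad \alpha_{j+2}=\frac{n-\alpha_j}{n-1-\alpha_j}.
\end{equation}
For $n=3$ the sequence is stopped at $\alpha_2=3/2$. For $n\geq4$ it is infinite, and it increases to the smaller root $\lambda\leq2$ of $\lambda^2-n\lambda+n=0$. For instance, $\alpha_j=2j/(j+1)$ when $n=4$. Let $\cL_n$ be the set of all $\alpha_j$ and all $n-\alpha_j$. We call the pairs $\{\alpha_j,\alpha_{j+1}\}$ and $\{n-\alpha_j,n-\alpha_{j+1}\}$ \emph{adjacent}.

\subsection{Linear Schemes over Designed Channels}
Consider a noiseless network over a field, with channel matrices $\mathbf H_1,\ldots,\mathbf H_T$ in $T$ slots. Each requested file has $n\nu$ symbols, and each EN holds a different group of $\nu$ of them. In a \emph{linear $(T,f,d,\nu)$ scheme}, the cloud sends $f$ linear combinations of the symbols to each EN. Each EN transmits linear combinations of what it holds. Each user broadcasts $d$ linear combinations of its $T$ observations, and then decodes linearly.

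The next result lets us choose the $T$ matrices with any dependence among them, provided that each of them is generic on its own.

\begin{proposition}\label{prop:emul}
Let $\mathbf H_1,\ldots,\mathbf H_T$ have entries in a field $\mathbb Q(\theta_1,\ldots,\theta_\kappa)$ of rational functions. Assume that, for each $t$, the entries of $\mathbf H_t$ are algebraically independent over $\mathbb Q$. If a linear $(T,f,d,\nu)$ scheme exists over some extension field, then $(\delta_E,\phi_F,\phi_D)=(T,f,d)/(n\nu)$ is achievable in the Gaussian F-RAN with $\mu=1/n$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:emul}.
\end{IEEEproof}

\subsection{Alignment Along a Curve}\label{sec:curve}
\begin{definition}
An \emph{alignment curve of type $(f,g,\nu)$} consists of nonsingular $n\times n$ polynomial matrices $\xi(z)$ and $\eta(z)$, of degrees at most $f$ and $g$, and of sets $Z_{km}$ of $\nu$ field elements each, with two properties. For each $k$, the sets $Z_{k1},\ldots,Z_{kn}$ are disjoint. For each $p\in Z_{km}$, there is a vector $v_{kmp}$ such that $\xi(p)v_{kmp}=e_m$ and $\eta(p)v_{kmp}=c_{kmp}e_k$ with $c_{kmp}\neq0$. The \emph{channel} of the curve is $\mathbf H(z)=\eta(z)\xi(z)^{-1}$.
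\end{definition}

Given such a curve, denote by $w_{kmp}$, $p\in Z_{km}$, the symbols of user $k$ that are held by EN $m$. Set
\begin{equation}
s(z)=\sum_{k,m,p}\frac{w_{kmp}v_{kmp}}{z-p},\qquad x(z)=\xi(z)s(z),\qquad y(z)=\eta(z)s(z)=\mathbf H(z)x(z).
\end{equation}
Taking residues gives
\begin{equation}\label{eq:xy}
x_m(z)=\sum_{k}\sum_{p\in Z_{km}}\frac{w_{kmp}}{z-p}+\tilde x_m(z),\qquad
y_k(z)=\sum_{m}\sum_{p\in Z_{km}}\frac{c_{kmp}w_{kmp}}{z-p}+\tilde y_k(z),
\end{equation}
where $\tilde x_m$ and $\tilde y_k$ are polynomials of degrees less than $f$ and $g$. EN $m$ computes the first sum from its cache and obtains the $f$ coefficients of $\tilde x_m$ from the cloud. Let $T=n\nu+g$, and let $z_1,\ldots,z_T$ be new indeterminates. In slot $t$ the channel is $\mathbf H(z_t)$, and EN $m$ sends $x_m(z_t)$. All interference at user $k$ lies in $\tilde y_k$. The $n\nu$ poles of $y_k$ are distinct, so its $T$ values determine the residues. This is a linear $(n\nu+g,f,0,\nu)$ scheme.

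Transposition turns fronthaul into D2D communication. Write the decoding identity as
\[
\mathsf D\,\mathsf H\,(\mathsf C+\mathsf F\mathsf G)=\mathrm{Id}.
\]
Here $\mathsf G$ forms the fronthaul messages, $\mathsf C$ and $\mathsf F$ act separately at each EN, $\mathsf H$ is the channel over all slots, and $\mathsf D$ acts separately at each user. Then $(\mathsf C^{\top}+\mathsf G^{\top}\mathsf F^{\top})\mathsf H^{\top}\mathsf D^{\top}=\mathrm{Id}$. In the transposed network, the transmitters apply $\mathsf D^{\top}$ to their own symbols. Each receiver broadcasts its $f$ outputs of $\mathsf F^{\top}$, and then applies its rows of $\mathsf C^{\top}$ and $\mathsf G^{\top}$. This is a linear $(n\nu+g,0,f,\nu)$ scheme for the matrices $\mathbf H(z_t)^{\top}$.

\subsection{Construction of the Curves}
Let $\Inv$ denote matrix inversion and $\Had$ entrywise inversion. Both are birational involutions defined over $\mathbb Q$. Let $A$ and $B$ be $n\times n$ matrices of indeterminates.

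\begin{proposition}\label{prop:curves}
For every adjacent pair $\{l,l'\}$ there is an alignment curve, over an extension of $\mathbb Q(A,B)$, with
\begin{equation}\label{eq:type}
\nu>0,\qquad f=\frac{ll'}{n}\,\nu,\qquad g=\frac{(n-l)(n-l')}{n}\,\nu .
\end{equation}
Its channel is $D_1(z)\,w(A+zB)\,D_2(z)$, where $w$ is a composition of the maps $\Inv$ and $\Had$, and $D_1,D_2$ are nonsingular diagonal matrices.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:curves}.
\end{IEEEproof}

\begin{corollary}\label{cor:corners}
For every adjacent pair $\{l,l'\}$, the edge NDT
\begin{equation}\label{eq:corner}
\delta_E=1+\frac{(n-l)(n-l')}{n^2}
\end{equation}
is achievable with $(\phi_F,\phi_D)=(ll'/n^2,0)$, and also with $(\phi_F,\phi_D)=(0,ll'/n^2)$.
\end{corollary}
\begin{IEEEproof}
The nodes can absorb the factors $D_1(z_t)$ and $D_2(z_t)$. Hence the schemes of Sec.~\ref{sec:curve} work for the matrices $w(A+z_tB)$ and for their transposes. Each of these has algebraically independent entries, because $w$ is birational. Prop.~\ref{prop:emul} applies.
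\end{IEEEproof}

For $n=3$, the pairs of edge NDT and load are $(5/3,0)$, $(4/3,1/6)$, $(7/6,1/3)$, and $(1,2/3)$. The first is X-channel alignment, whereas compress-and-forward in \cite{karasik} gives $(1,1)$. For $n=4$, the types $(f,g,\nu)$ are $\big(\binom{j+1}{2},\binom{j+3}{2},\binom{j+2}{2}\big)$ for $j\geq0$, together with those obtained by exchanging $f$ and $g$.

\section{Bounds on the Minimum NDT for Serial Delivery}\label{sec:bounds}
\subsection{Upper Bound and Achievable Strategy}
Call $l/(n-l)$ the \emph{slope} of $l\in\cL_n$, with slope $\infty$ for $l=n$. If $u<v$ are the finite slopes of an adjacent pair, define
\begin{equation}\label{eq:G}
G_n(r)=\frac{r+uv}{(1+u)(1+v)},\qquad u\leq r\leq v .
\end{equation}
This is the chord of $r/(1+r)$ between $u$ and $v$. For $r\geq n-1$, which corresponds to the pair $\{n-1,n\}$, define $G_n(r)=(n-1)/n$.

For $n\geq4$ the slopes accumulate at $\lambda/(n-\lambda)$ and at its reciprocal. These are the roots of $r+1/r=n-2$, and there we set $G_n(r)=r/(1+r)$ by continuity. Thus $G_n$ is defined exactly when
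\begin{equation}\label{eq:range}
r+1/r\geq n-2,
\end{equation}
including $r=0$. For $n\leq4$ this is no restriction. At $r=0$ we read $G_n(r)/r$ as $(n-1)/n$, and we read $(1-n\mu)/r_F$ as zero when $\mu=1/n$.

\begin{proposition}\label{prop:ub}
Let $M=K=n\geq3$ and $\mu\leq1/n$, and let $r=\max\{r_F,r_D\}$ satisfy \eqref{eq:range}. Then $\delta^*(\mu,r_F,r_D)$ is at most the right-hand side of \eqref{eq:main}.
\end{proposition}
\begin{IEEEproof}
Deliver a fraction $1-n\mu$ of each file by cloud precoding, which needs no cache and has $\delta_E=\phi_F=1$ \cite[Prop.~3]{sengupta}. For the rest, use Cor.~\ref{cor:corners} with the adjacent pair whose slopes $u,v$ enclose $r$, and put the load on the faster of the two types of links. For $v<\infty$ this part has $\delta_E=1+1/((1+u)(1+v))$ and load $uv/((1+u)(1+v))$. For $v=\infty$ it has $\delta_E=1$ and load $(n-1)/n$. In both cases its NDT is $1+G_n(r)/r$. The accumulation points follow by taking limits.
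\end{IEEEproof}

\subsection{Lower Bound}
\begin{proposition}\label{prop:lb}
Let $M$, $K$, and $\mu\in[0,1]$ be arbitrary, and let $n=\min\{M,K\}$. Every feasible serial policy satisfies
\begin{equation}\label{eq:lb}
l\,\delta_E+(M-l)\,\phi_F+(K-l)\,\phi_D\;\geq\;K-(M-l)(K-l)\mu
\end{equation}
for all $l\in[n]$ and, if $n\geq3$, for all $l\in\cL_n$. Every feasible pipelined policy with NDT $\delta$ satisfies \eqref{eq:lb} with $(\delta_E,\phi_F,\phi_D)=(\delta,r_F\delta,r_D\delta)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:lb}.
\end{IEEEproof}

For integer $l$, inequality \eqref{eq:lb} is the cut-set bound of \cite{sengupta,karasik}, except that the coefficient of $\phi_D$ is lowered to $K-l$ from the value $K-1$ or $K$ in \cite{karasik}. Its right-hand side is strictly concave in $l$ for $\mu>0$. Hence the inequality at a non-integer $l$ is stronger than the corresponding average of its integer neighbors. We also use the bound
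\begin{equation}\label{eq:lb0}
M\phi_F\geq K(1-M\mu)
\end{equation}
of \cite{sengupta,karasik}, valid in both modes. It holds because the caches and the fronthaul messages must determine $K$ distinct requested files.

\section{Characterization of the Minimum NDT for Serial Delivery}\label{sec:char}
The main result is that the bounds of Sec.~\ref{sec:bounds} agree.

\begin{proposition}\label{prop:main}
Let $M=K=n\geq3$, $N\geq n$, and $\mu\leq1/n$. If $r=\max\{r_F,r_D\}$ satisfies $r+1/r\geq n-2$, then the minimum NDT is given by \eqref{eq:main}.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\subsection{$3\times3$ and $4\times4$ D2D-Aided F-RANs}
For these networks \eqref{eq:main} holds for all $r_F$ and $r_D$, with
\begin{align}
\frac{G_3(r)}{r}&=\min\Big\{\frac23,\ \frac13+\frac1{6r},\ \frac16+\frac1{3r},\ \frac2{3r}\Big\},\\
\frac{G_4(r)}{r}&=\frac14\inf_{j\geq0}\min\Big\{\frac{j+3}{j+1}+\frac{j}{(j+2)r},\ \frac{j}{j+2}+\frac{j+3}{(j+1)r}\Big\}.
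\end{align}
As an example, take $\mu=1/n$, $r_F=1$, and $r_D=1.25$, as in \cite[Fig.~3]{karasik}. The bounds there place the minimum NDT in $[1.267,1.667]$ for $n=3$ and in $[1.2,1.75]$ for $n=4$. Its values are $43/30\approx1.433$ and $13/9\approx1.444$.

The function $G_n(r)/r$ is constant up to $r=1/(n-1)$ and strictly decreasing afterwards. This determines when D2D links help.

\begin{corollary}
Let $n\in\{3,4\}$ and $0<\mu\leq1/n$, and assume that the minimum NDT is finite. D2D communication reduces it if and only if $r_D>\max\{r_F,1/(n-1)\}$.
\end{corollary}

In comparison, the general strategy of \cite{karasik} uses these links only for $r_D>\frac{n}{n-1}\max\{r_F,1\}$.

\subsection{General D2D-Aided F-RAN}
\begin{corollary}\label{cor:nonpoly}
For every $M=K=n\geq4$ and $\mu=1/n$, the set of achievable triples $(\delta_E,\phi_F,\phi_D)$ is not a polyhedron.
\end{corollary}
\begin{IEEEproof}
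Otherwise $\delta^*(1/n,0,r_D)$, which is the minimum of $\delta_E+\phi_D/r_D$ over the face $\phi_F=0$, would have finitely many linear pieces as a function of $1/r_D$. By Prop.~\ref{prop:main} and \eqref{eq:G}, it has a different piece for each of the infinitely many adjacent pairs.
\end{IEEEproof}

Thus no linear program with finitely many constraints, such as those in \cite{sengupta,karasik}, can give the exact trade-off. For $n\geq5$ a gap remains around $r=1$. For instance, if $n$ is even, $\mu=1/n$, and $r=1$, then Prop.~\ref{prop:lb} with $l=n/2$ and the limit of Cor.~\ref{cor:corners} give $3/2\leq\delta^*\leq2-2/n$.

\section{Pipelined Delivery}\label{sec:pipe}
Block-Markov encoding converts a serial policy into a pipelined one with NDT $\max\{\delta_F,\delta_E,\delta_D\}$ \cite[Sec.~VI-B]{karasik}. Applied to the strategies above, it is optimal for $n=3$ and $n=4$.

\begin{proposition}\label{prop:pipe}
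For $M=K=n\in\{3,4\}$, $\mu\leq1/n$, and all $r_F,r_D\geq0$,
\begin{equation}\label{eq:pipe}
\delta_{\rm P}^*(\mu,r_F,r_D)=\max\Big\{\frac{1-n\mu}{r_F},\ \sup_{l\in\cL_n\setminus\{0\}}\frac{n-(n-l)^2\mu}{l+(n-l)(r_F+r_D)}\Big\}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:pipe}.
\end{IEEEproof}

For the cached part of the files, the two types of links are therefore interchangeable. Only the larger rate matters under serial delivery, and only the sum of the rates matters under pipelined delivery.

\section{Conclusions}\label{sec:concl}
We have found the minimum NDT of D2D-aided F-RANs with $n$ ENs, $n$ users, and at most one cached copy of the library. The result covers all link rates for $n\leq4$, and all rates outside an explicit interval for larger $n$. Optimal cooperation is not time sharing between alignment and full cooperation, and for $n\geq4$ it requires infinitely many operating points. The strategies need exact channel knowledge and very high signal-to-noise ratio, as does real interference alignment. The remaining interval of rates for $n\geq5$, unequal numbers of ENs and users, and larger caches are left open. Prop.~\ref{prop:lb} provides a lower bound in all of these cases.

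\appendix

\subsection{Proof of Proposition \ref{prop:emul}}\label{app:emul}
We use Kleinbock's theorem \cite[Thm.~1.1]{kleinbock}, whose application to complex channels follows \cite{ma}. Let $1,\psi_1,\ldots,\psi_{J-1}$ be holomorphic on an open subset of $\mathbb C^\kappa$ and linearly independent over $\mathbb R$. Then, for almost every $\theta$ and every $\epsilon>0$, there is $c>0$ such that
\begin{equation}\label{eq:dioph}
\Big|q_0+\sum_{i}q_i\psi_i(\theta)\Big|\geq c\,\|q\|_\infty^{-(J-2)/2-\epsilon}\qquad\text{for all nonzero }q\in\mathbb Z^J .
\end{equation}

\subsubsection{Reduction to polynomials}
The existence of a linear scheme is a system of polynomial equations over $\mathbb Q(\theta)$. By the Nullstellensatz it has a solution in a finite extension. Expanding in a basis of this extension gives a scheme over $\mathbb Q(\theta)$. In it, $T,f,d,\nu$ are multiplied by the degree of the extension, and each $\mathbf H_t$ is repeated. So we may assume that the scheme is defined over $\mathbb Q(\theta)$. After rescaling, the coefficients used by the cloud, by the ENs, and for the D2D messages lie in $\mathbb Z[\theta]$. Let $\gamma\in\mathbb Z[\theta]$ be a common denominator of the matrices $\mathbf H_t$. The D2D messages are computed from the signals $\gamma y_k[t]$.

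Let each data symbol be a polynomial of degree less than $D$ in each variable, with coefficients in $\{0,\ldots,Q-1\}$. It carries $D^\kappa\log Q$ bits. Each fronthaul symbol, each $x_m[t]$, each $\gamma y_k[t]$, and each D2D symbol is then an integer polynomial with coefficients $O(Q)$. Its degree in each variable is less than $D+c_0$, where $c_0$ does not depend on $D$ or $Q$. It is therefore described by $J\log Q+O(1)$ bits, with $J=(D+c_0)^\kappa$.

\subsubsection{Transmission}
By algebraic independence, the rational map $\theta\mapsto\mathbf H_t(\theta)$ is dominant, and it is a submersion outside a proper algebraic subset. By Fubini's theorem, it maps every set of full measure onto a set of full measure. Hence, for almost every $\mathbf H$ and every $t$, there is a point $\theta^{(t)}\in\mathbb C^\kappa$ such that $\mathbf H_t(\theta^{(t)})=\mathbf H$, $\gamma(\theta^{(t)})\neq0$, and \eqref{eq:dioph} holds for the $J$ monomials.

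In slot $t$, EN $m$ sends the value of the polynomial $x_m[t]$ at $\theta^{(t)}$, multiplied by $c_1\sqrt P/Q$. A small constant $c_1$ ensures the power constraint. User $k$ receives a noisy multiple of the value of $\gamma y_k[t]$ at the same point. By \eqref{eq:dioph}, distinct polynomials give received points at distance at least $c_2\sqrt P\,Q^{-J/2-\epsilon}$. For $Q=\lfloor P^{1/(J+4\epsilon)}\rfloor$ this distance tends to infinity with $P$. If no noise sample exceeds half of it, every user recovers its polynomials, and the noiseless scheme is carried out exactly.

The contrary event is independent across repetitions of the scheme, and its probability vanishes as $P\to\infty$. Protect each of the $n^2$ groups of symbols by an outer code, applied at delivery time by the EN that holds the group and by the cloud. By the Gilbert--Varshamov bound, this gives $P_e\to0$ as $L\to\infty$, at a rate that tends to one as $P\to\infty$. The caches hold plain fragments of the files. Letting $\epsilon\to0$ and $D\to\infty$, so that $J/D^\kappa\to1$, gives the stated triple.

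\subsection{Proof of Proposition \ref{prop:curves}}\label{app:curves}
We start from the line $A+zB$ and transform it by $\Inv$ and $\Had$. The step for $\Had$ needs certain roots to be distinct and a certain linear system to have full rank. We verify both for circulant matrices and then deform to generic ones.

\subsubsection{Circulant matrices}
Let $V\cong\mathbb P^{n-1}$ be the space of complex circulant matrices up to scaling. It has two coordinate systems. The first consists of the entries $u_j$, $j\in\mathbb Z_n$, with $u_{k-m}$ in position $(k,m)$. The second consists of the eigenvalues $\hat u_\chi$, indexed by the characters $\chi$ of $\mathbb Z_n$. The coordinate points of the first system are shift matrices, which have no zero eigenvalue. Those of the second are rank-one projections, which have no zero entry.

Let $\tilde V$ be the blow-up of $V$ at these $2n$ points, with exceptional divisors $E_j$ and $\hat E_\chi$. Let $F_j$ and $\hat F_\chi$ be the strict transforms of the hyperplanes $u_j=0$ and $\hat u_\chi=0$. These are $4n$ distinct prime divisors.

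We use a classical fact (see \cite{do}, and \cite{bv,bk} for this setting). On the blow-up of $\mathbb P^{n-1}$ at its coordinate points, coordinatewise inversion is an isomorphism in codimension one. It exchanges the $j$th exceptional divisor with the strict transform of the $j$th coordinate hyperplane. The map $\Had$ is coordinatewise inversion in the first system, and it is a local isomorphism at the projections, which it permutes. The same holds for $\Inv$ with the two systems exchanged. Hence both maps are isomorphisms in codimension one of $\tilde V$, and
\begin{equation}\label{eq:action}
\Had:\ E_j\leftrightarrow F_j,\quad \hat E_\chi\mapsto\hat E_{\bar\chi};\qquad\qquad
\Inv:\ \hat E_\chi\leftrightarrow\hat F_\chi,\quad E_j\mapsto E_{-j}.
\end{equation}

Let $w$ be a composition of these maps, and let $E$ be one of the $4n$ divisors. Let $\tau_w(E)$ be an irreducible form that defines the image in $V$ of the prime divisor $w^{-1}(E)$, with $\tau_w(E)=1$ if this image is a point. For fixed $w$, the product of the $4n$ forms is squarefree. The hyperplane $u_j=0$ pulls back to $F_j+\sum_{j'\neq j}E_{j'}$ on $\tilde V$, and similarly in the second system. So the representation of $w$ by forms without a common factor has, up to nonzero constants, the entries and eigenvalues
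\begin{equation}\label{eq:rep}
\tau_w(F_j)\prod_{j'\neq j}\tau_w(E_{j'})\qquad\text{and}\qquad\tau_w(\hat F_\chi)\prod_{\chi'\neq\chi}\tau_w(\hat E_{\chi'}).
\end{equation}

Only finitely many $w$ are needed for a given pair $\{l,l'\}$. Fix a line $A_0+zB_0$ in $V$ on which, for each of them, the product of the $4n$ forms has simple roots, none at $z=\infty$. From now on $\tau_w(E)$ denotes the restriction to this line.

\subsubsection{Induction}
Let $\cO$ be the ring of complex formal power series in $2n^2$ variables. Obtain $A$ and $B$ by adding a different variable to each entry of $A_0$ and $B_0$, so that their entries are algebraically independent. Write $X^\circ$ for the reduction of $X$ obtained by setting the variables to zero. By Hensel's lemma, a polynomial over $\cO$ splits if its reduction has the same degree and simple roots. A polynomial that vanishes at points with distinct reductions is divisible by the product of the corresponding linear factors.

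We construct, for each $w$, matrices $\xi,\eta$ over $\cO[z]$ of degrees at most $f,g$, and polynomials $\pi_{km}\in\cO[z]$ of degree $\nu$, with the following properties.
\begin{enumerate}
\item[(a)] For each root $p$ of $\pi_{km}$ there is $v\in\cO^n$ with $\xi(p)v=e_m$ and $\eta(p)v=c\,e_k$, where $c$ is a unit.
\item[(b)] $\eta\xi^{-1}=D_1\,w(A+zB)\,D_2$ for nonsingular diagonal matrices $D_1,D_2$.
\item[(c)] The matrices $\xi^\circ$, $\eta^\circ$, and $(\pi^\circ_{km})$ are circulant, and $\eta^\circ(\xi^\circ)^{-1}$ is proportional to $w(A_0+zB_0)$. Up to nonzero constants, the eigenvalues of $\xi^\circ$ are $\tau_w(\hat E_\chi)$, those of $\eta^\circ$ are $\tau_w(\hat F_\chi)$, and $\pi^\circ_{km}=\tau_w(E_{k-m})$. These polynomials have degrees exactly $f$, $g$, and $\nu$.
\end{enumerate}
Taking $Z_{km}$ to be the roots of $\pi_{km}$ then gives an alignment curve of type $(f,g,\nu)$. For the identity map, take $\xi=\mathrm{Id}$, $\eta=A+zB$, and $\pi_{km}=1$, of type $(0,1,0)$.

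To pass from $w$ to $\Inv w$, exchange $\xi$ with $\eta$ and $\pi_{km}$ with $\pi_{mk}$. Properties (a) and (b) are immediate, and (c) follows from \eqref{eq:action}. The new type is $(g,f,\nu)$.

To pass from $w$ to $w'=\Had w$, let $\Delta=\det\xi$ and $\Gamma=\eta\adj\xi$. By (c), the eigenvalues of $\Gamma^\circ$ have no common root, so $\Gamma^\circ$ is the representation \eqref{eq:rep} up to a constant. At a root $p$ of $\pi_{km}$, property (a) gives $\Gamma(p)e_m=c\,\Delta(p)e_k$. Therefore
\begin{equation}
\Gamma_{km}=\zeta_{km}\prod_{k'\neq k}\pi_{k'm},
\end{equation}
where $\zeta_{km}$ has degree $\nu'=g+(n-1)(f-\nu)$, and $\zeta_{km}^\circ$ is a nonzero constant times $\tau_w(F_{k-m})$. Define
\begin{equation}
\Gamma'_{km}=\pi_{km}\prod_{k'\neq k}\zeta_{k'm}.
\end{equation}
The product $\Gamma_{km}\Gamma'_{km}$ does not depend on $k$, so $\Gamma'$ is $\Had(\Gamma)$ with its columns rescaled.

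Let $p$ be one of the $nf$ roots of $\Delta$. All $2\times2$ minors of $\adj\xi(p)$ vanish, and so do those of $\Gamma(p)$. The reduction of $p$ is not a root of any $\pi^\circ_{km}$ or $\zeta^\circ_{km}$, so the entries of $\Gamma(p)$ and $\Gamma'(p)$ are units. Hence $\Gamma'(p)$ has rank one, and $\Gamma'(p)x(p)=0$ is a single linear equation in $x$. Impose these $nf$ equations on the vectors $x\in\cO[z]^n$ of degree at most $f$, which have $n(f+1)$ coefficients.

At a root of $\tau_w(\hat E_\chi)$, the matrix $\Gamma^\circ$ is a multiple of the projection onto $\chi$. So $(\Gamma')^\circ$ is a multiple of the projection onto $\bar\chi$. The reduced equations thus say that, for each $\chi$, the $\bar\chi$-component of $x^\circ$ is a constant multiple of $\tau_w(\hat E_\chi)$. They have full rank $nf$. It follows that the solutions over $\cO$ form a free module of rank $n$, and that every reduced solution lifts. Let the columns of $\xi'$ be solutions that lift the circulant matrix with eigenvalue $\tau_w(\hat E_\chi)$ at $\bar\chi$. Then $\det\xi'$ has degree at most $nf$ and vanishes at the roots of $\Delta$, so it is a unit times $\Delta$. Set
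\begin{equation}
\eta'=\Gamma'\xi'/\Delta,\qquad \pi'_{km}=\zeta_{km}.
\end{equation}
The matrix $\eta'$ is polynomial, of degree at most $g'=\nu+(n-1)(\nu'-f)$.

At a root $p$ of $\zeta_{km}$, the value $\Delta(p)$ is a unit and $\Gamma'(p)e_m$ is a unit times $e_k$. So (a) holds with $v=\xi'(p)^{-1}e_m$. Property (b) follows from $\eta'\xi'^{-1}=\Gamma'/\Delta$. For (c), the claims about $\xi'$ and $\pi'$ follow from \eqref{eq:action}. The matrix $(\Gamma')^\circ$ is circulant and proportional to $w'(A_0+zB_0)$, and its entries have no common root. It is therefore the representation \eqref{eq:rep} of $w'$, up to a constant. Comparing eigenvalues shows that those of $(\eta')^\circ$ are $\tau_{w'}(\hat F_\chi)$, up to constants, and have degree $g'$. The new type is $(f,g',\nu')$.

\subsubsection{Degrees}
Associate with the type $(f,g,\nu)$ the polynomial
\begin{equation}
q(x)=xg+(n-x)f-x(n-x)\nu .
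\end{equation}
The step $\Inv$ replaces $q(x)$ by $q(n-x)$. The step $\Had$ replaces it by $(x-1)^2q(x/(x-1))$. Indeed, both this polynomial and the one of type $(f,g',\nu')$ have $x^2$-coefficient $\nu'=q(1)$, value $nf$ at $0$, and value $\nu$ at $1$.

The initial line has $q(x)=x$. Hence $w=\Had$ gives $x(x-1)$, with roots $\alpha_0,\alpha_1$, and $w=\Had\Inv$ gives $(x-1)((n-1)x-n)$, with roots $\alpha_1,\alpha_2$. For $n\geq4$, applying $\Had\Inv$ to $\nu(x-\alpha_j)(x-\alpha_{j+1})$ gives
\[
\nu(n-1-\alpha_j)(n-1-\alpha_{j+1})(x-\alpha_{j+2})(x-\alpha_{j+3}),
\]
whose leading coefficient is positive. A final step $\Inv$ gives the roots $n-\alpha_j$ and $n-\alpha_{j+1}$. So every adjacent pair occurs, with $q(x)=\nu(x-l)(x-l')$ and $\nu>0$. The identities $q(0)=nf$ and $q(n)=ng$ yield \eqref{eq:type}.

\subsection{Proof of Proposition \ref{prop:lb}}\label{app:lb}
We arrange copies of a code in a square array. Along one direction, neighboring copies share a received signal. Along the other, they share a transmitted signal. The pattern is chosen so that, once some signals are revealed, linear algebra determines all the others.

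\subsubsection{Chains}
A \emph{chain} $\cC$ is a path on the vertices $1,\ldots,a$. Each edge has a color in $[n]$, and each vertex may carry colored \emph{pins}. The edges and pins that meet at a vertex must have distinct colors. The other colors are \emph{free} at that vertex.

Assign the vector $e_i-e_{i+1}$ to the edge $(i,i+1)$, and the vector $e_i$ to a pin at $i$. Let $S_k\subseteq\mathbb C^a$ be the span of the vectors of color $k$, and let $b_k$ be their number, which equals $\dim S_k$. The \emph{size} of $\cC$ is $l=\sum_kb_k/a$.

The \emph{dual} chain $\cC^*$ has the same edges, and has pins exactly at the free colors. With $\sigma=\mathrm{diag}((-1)^i)$, its subspaces are $S_k^*=\sigma S_k^\perp$. So $b_k^*=a-b_k$, and its size is $n-l$.

We call $\cC$ \emph{rigid} at an $n\times n$ matrix $\mathbf H$ if the only $a\times a$ matrices $\Xi_1,\ldots,\Xi_n$ that satisfy
\begin{equation}\label{eq:rigid}
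\text{the rows of }\Xi_m\text{ lie in }S_m,\qquad\text{the columns of }\sum_mh_{km}\Xi_m\text{ lie in }S_k^\perp,
\end{equation}
for all $m$ and $k$ are zero. This is the nonvanishing of a determinant. Hence rigidity at one matrix implies rigidity at almost every matrix, and we then simply say that $\cC$ is rigid.

\begin{lemma}\label{lem:rigid}
For every $l\in[n]$, and for every $l\in\cL_n$ when $n\geq3$, there is a rigid chain of size $l$.
\end{lemma}
\begin{IEEEproof}
A single vertex with $l\geq0$ pins is rigid, since the relevant $l\times l$ minor of $\mathbf H$ is almost surely nonzero. We use two operations.

\emph{Duality.} Let $\cC$ be rigid at an invertible $\mathbf H$. Suppose that $(\Xi'_m)$ satisfies \eqref{eq:rigid} for the subspaces $S_k^\perp$ and the matrix $\mathbf H^{-1}$. Then $\Xi_k=(\sum_m(\mathbf H^{-1})_{km}\Xi'_m)^{\top}$ satisfies \eqref{eq:rigid} for $S_k$ and $\mathbf H$, and so it vanishes. Conjugating by $\sigma$ shows that $\cC^*$ is rigid.

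\emph{Refinement.} Let $\Phi=[\Phi_1,\ldots,\Phi_n]$ be the $a\times b$ matrix of the vectors of a chain, grouped by color, and assume that it has rank $a$. Write $\Xi_m=\Omega_m\Phi_m^{\top}$ and $U=\Phi^{\top}[\Omega_1,\ldots,\Omega_n]$. Let $\mathbf H\circ U$ be obtained by multiplying block $(k,m)$ of $U$ by $h_{km}$. Rigidity says that no nonzero $U$ has its columns in the row space of $\Phi$ and the rows of $\mathbf H\circ U$ in $\ker\Phi$.

Suppose that the rows of $\Psi$ form a basis of $\ker\Phi$, so that $\ker\Psi$ is the row space of $\Phi$. If all $h_{km}\neq0$, the substitution $U'=(\mathbf H\circ U)^{\top}$ turns the condition for $\Phi$ at $\mathbf H$ into the condition for $\Psi$ at $\Had(\mathbf H)^{\top}$. So if $\Psi$ is the matrix of a chain, up to the signs of its columns, that chain is rigid as well.

We apply this to the dual of a rigid chain $\cC$ of size $l$ that has a free color at every vertex. List the pins of $\cC^*$ as $p_1,\ldots,p_s$, vertex by vertex. Assume that $s\geq2$ and that \emph{consecutive pins have different colors}. The matrix $\Phi$ of $\cC^*$ has rank $a$ and $b=s+a-1$ columns. For each $i<s$ there is a relation among its columns. It is $p_i-p_{i+1}=0$ if the two pins share a vertex, and $p_i-p_{i+1}-\varepsilon=0$ if their vertices are joined by the edge $\varepsilon$. These $s-1=b-a$ relations are independent, and we take them as the rows of $\Psi$.

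Then $\Psi$ is the matrix of a path with $s-1$ vertices. In it, $p_2,\ldots,p_{s-1}$ are the edges, $p_1$ and $p_s$ are pins at the two ends, and each old edge is a pin. The color of an old edge is not free at its endpoints, so this path is a chain. It is rigid, it has at most three colors at each vertex, and its size is
\[
\frac{b}{b-a}=\frac{n-l}{n-1-l}.
\]

Starting from single vertices of sizes $0$ and $1$, repeated refinement gives all $\alpha_j$, and duality gives all $n-\alpha_j$. It remains to check that the pins can always be listed as required. This is clear for a single vertex, which is all that is needed for $n=3$. For $n\geq5$ every vertex has at least two free colors, so the list can be built from left to right.

For $n=4$ we maintain the following property. The colors are split into two pairs. The edge colors alternate within the first pair. Every vertex has exactly one pin, except possibly one interior vertex that has none. The pins, read in order, alternate within the second pair. The first refinements of both starting chains have this property.

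Given such a chain, let $p_1$ and $p_s$ be the free colors of the first pair at the two end vertices. All other free colors belong to the second pair. They alternate along the path once the two free colors of the pinless vertex are suitably ordered. In the refined chain, the edges therefore alternate within the second pair. Its pins are $p_1$, the old edges, and $p_s$, which alternate within the first pair. At most one vertex, an interior one, is left without a pin. So the property is preserved, with the pairs exchanged.
\end{IEEEproof}

\subsubsection{Copying along a chain}
The next lemma iterates the copy construction of \cite{zy}.

\begin{lemma}\label{lem:copy}
Let $X$ be discrete with finite entropy, let $R$ be any random vector, and let $Y_1,Y_2,\ldots$ be discrete functions of $(X,R)$. For any chain there are $X^1,\ldots,X^a$ with the following properties. Each $(X^i,R)$ is distributed as $(X,R)$. On each edge $(i,i+1)$ of color $k$ we have $Y_k^i=Y_k^{i+1}$. If $\Pi$ collects the variables $Y_k^i$ for which $i$ has a pin of color $k$, then
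\begin{equation}
H(X^{1:a}\mid R,\Pi)\geq aH(X\mid R)-\sum_kb_kH(Y_k\mid R).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $X^1=X$. If the edge $(i,i+1)$ has color $k$, draw $X^{i+1}$ from the law of $X$ given $R$ and $Y_k=Y_k^i$, conditionally independently of the past. This adds $H(X|R)-H(Y_k|R)$ to the conditional entropy. Conditioning on a pin of color $k$ removes at most $H(Y_k|R)$.
\end{IEEEproof}

\subsubsection{Discretization}
Fix a rigid chain $\cC$ of size $l$, and a matrix $\mathbf H$ at whose leading $n\times n$ submatrix it is rigid. Set $b_k=0$ for $k>n$. Fix a code, and let user $k$ request $W_k$. In the pipelined case, set $T_F=T_E=T_D=T$. We write $\Lambda$ for any quantity bounded by $c(1+T_E+P_eL)$, where $c$ depends only on $\mathbf H$, $\cC$, $M$, and $K$.

Let $Y_k$ and $\bar x_m$ be the sequences of integer parts of $y_k$ and $x_m$, taken separately for real and imaginary parts. Let $\Theta$ collect the fractional parts of all received signals, and let $V$ collect all D2D messages. Define
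\[
X=(W_{1:K},Y_{1:K}),\qquad R_0=(W_{K+1:N},\Theta),\qquad R=(R_0,V).
\]
The power constraint gives $H(Y_k)\leq T_E\log P+\Lambda$. The differential entropy of $\Theta$ is at most zero, also conditionally. Given all files, it equals a constant times $T_E$, namely that of the noise modulo one. Hence $I(W_{1:K};\Theta|W_{K+1:N})\leq\Lambda$, and $H(X|R_0)\geq KL-\Lambda$.

Let $\omega_k=\sum_tH(v_k[t]\mid V^{t-1},R_0)$, where $V^{t-1}$ denotes all broadcasts before time $t$. Then $\omega_k\leq T_DC_D$ and $H(V|R_0)\leq\sum_k\omega_k$. Since $v_k[t]$ is a function of $(Y_k,R_0,V^{t-1})$, the chain rule gives $I(Y_k;V|R_0)\geq\omega_k$. Therefore
\begin{equation}\label{eq:single}
H(X\mid R)\geq KL-\sum_k\omega_k-\Lambda,\qquad H(Y_k\mid R)\leq T_E\log P-\omega_k+\Lambda .
\end{equation}

\subsubsection{Copies that share received signals}
Apply Lemma~\ref{lem:copy} to $X$, $R$, the functions $Y_k$, and the chain $\cC$. Write $\mathbf X=X^{1:a}$ and $R'=(R,\Pi)$. We have $\sum_kb_k=al$ and $\sum_{k\in[K]}(a-b_k)=a(K-l)$, so \eqref{eq:single} gives
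\begin{equation}\label{eq:first}
H(\mathbf X\mid R')\geq a\big[KL-lT_E\log P-(K-l)T_DC_D\big]-\Lambda .
\end{equation}

The estimate of user $k$ is a function of $(Y_k,R)$. Thus, except with probability $2P_e$, the two ends of an edge of color $k$ have the same file $W_k$. At a pin of color $k$, the file is determined by $R'$ except with probability $P_e$. The edges of color $k$ split the vertices into groups, exactly $a-b_k$ of which carry no pin of color $k$. By Fano's inequality,
\[
H(s_{m,k}^{1:a}\mid R')\leq(a-b_k)\mu L+\Lambda .
\]
The signal $\bar x_m$ is a function of $\mathbf u_m$, of $s_{m,1},\ldots,s_{m,K}$, and of $R_0$. Hence
\begin{equation}\label{eq:tx}
H(\bar x_m^{1:a}\mid R')\leq a\big[T_FC_F+(K-l)\mu L\big]+\Lambda .
\end{equation}

\subsubsection{Copies that share transmitted signals}
Apply Lemma~\ref{lem:copy} again, to $\mathbf X$, $R'$, the functions $\bar x_m^{1:a}$, and the chain $\cC^*$. Here the colors are taken in $[M]$, so every color $m>n$ is pinned at every vertex. This gives an array $(X^{ij})_{i,j\in[a]}$ whose $j$th column is the $j$th copy of $\mathbf X$, and a second collection $\Pi'$ of pins. Since $\sum_{m\in[M]}(a-b_m)=a(M-l)$, the bounds \eqref{eq:first} and \eqref{eq:tx} give
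\begin{multline}\label{eq:second}
H\big((X^{ij})\mid R',\Pi'\big)\geq a^2\big[KL-lT_E\log P-(K-l)T_DC_D\\
-(M-l)T_FC_F-(M-l)(K-l)\mu L\big]-\Lambda .
\end{multline}

We claim that the left-hand side is at most $\Lambda$. Fix a time $t$, and let $\Xi_m=(\bar x_m^{ij}[t])_{i,j}$. For $m>n$, this matrix is contained in $\Pi'$. Let $\Phi_k$ and $\Phi_m^*$ be the matrices of the vectors of color $k$ in $\cC$ and of color $m$ in $\cC^*$. For $m\leq n$, the matrix $\Xi_m\Phi_m^*$ is a function of $\Pi'$, since edges contribute zeros and pins are revealed. For the same reason, $\Phi_k^{\top}(Y_k^{ij}[t])_{i,j}$ is a function of $\Pi$ for $k\leq n$.

Each copy has the law of the original code. So $Y_k^{ij}[t]-\sum_mh_{km}\bar x_m^{ij}[t]$ has second moment bounded by a constant. Consequently, the value of the linear map
\[
(\Xi_m)_{m\leq n}\ \longmapsto\ \Big(\big(\Phi_k^{\top}\textstyle\sum_{m\leq n}h_{km}\Xi_m\big)_{k\leq n},\ \big(\Xi_m\Phi_m^*\big)_{m\leq n}\Big)
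\]
is a function of $(\Pi,\Pi')$ plus an error of bounded second moment. This map is injective. Indeed, $(S_m^*)^\perp=\sigma S_m$, so for an element of its kernel the matrices $\Xi_m\sigma$ satisfy \eqref{eq:rigid}.

Applying a left inverse shows that each $\Xi_m$ is a function of $(\Pi,\Pi')$ plus an error of bounded second moment. Its entries are Gaussian integers, so its conditional entropy is bounded by a constant. Summing over $t$, all the signals $\bar x_m^{ij}$ have conditional entropy at most $\Lambda$. Given these signals, all the $Y_k^{ij}$ have entropy at most $\Lambda$. Given the $Y_k^{ij}$ and $R$, so do all the files $W_k^{ij}$, by Fano's inequality. This proves the claim.

Finally, divide \eqref{eq:second} by $a^2L$, and let $L\to\infty$ and then $P\to\infty$. If $\delta_E$ is finite, then $\Lambda/L\to0$, and \eqref{eq:lb} follows.

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}
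Achievability is Prop.~\ref{prop:ub}. For the converse, let
\[
\iota=\delta_E-1,\qquad \varphi=\phi_F+\phi_D-(1-n\mu).
\]
For $M=K=n$, inequality \eqref{eq:lb} becomes
\begin{equation}\label{eq:lines}
l\,\iota+(n-l)\,\varphi\geq\mu\,l(n-l),\qquad l\in\cL_n .
\end{equation}
The case $l=n$ gives $\iota\geq0$. For $l<n$ with slope $u$, it reads $u\iota+\varphi\geq n\mu\,u/(1+u)$. Take the convex combination of these inequalities for the two slopes that enclose $r$. For $r\geq n-1$, use instead the slope $n-1$ together with $\iota\geq0$, and at an accumulation point take a limit. In all cases,
\begin{equation}\label{eq:support}
r\iota+\varphi\geq n\mu\,G_n(r).
\end{equation}

By \eqref{eq:lb0} we have $\phi_F\geq1-n\mu$. Since $r_F,r_D\leq r$, it follows for $r>0$ that $\delta_F+\delta_D\geq(1-n\mu)/r_F+\varphi/r$. Adding $\delta_E=1+\iota$ and using \eqref{eq:support} gives \eqref{eq:main} as a lower bound. If $r=0$, a finite NDT requires $\mu=1/n$ and $\varphi=0$. Then \eqref{eq:lines} with $l=1$ gives $\iota\geq(n-1)/n$, as required.

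\subsection{Proof of Proposition \ref{prop:pipe}}\label{app:pipe}
The converse follows from Prop.~\ref{prop:lb} and \eqref{eq:lb0}. For achievability, let $\delta$ be the right-hand side of \eqref{eq:pipe}, and assume that it is finite. The pair $\iota=\delta-1$ and $\varphi=(r_F+r_D)\delta-(1-n\mu)$ is nonnegative and satisfies \eqref{eq:lines}. Since $n\leq4$, it satisfies \eqref{eq:support} for every $r\geq0$.

Let $\mathcal P$ be the closed convex hull of the points $\big((n-l)(n-l'),\,ll'\big)/n^2$, over all adjacent pairs. By the proof of Prop.~\ref{prop:ub}, the minimum of $r\iota_0+\varphi_0$ over $(\iota_0,\varphi_0)\in\mathcal P$ is at most $G_n(r)$. Also, $\mathcal P$ contains a point with $\iota_0=0$. By the separating hyperplane theorem, there is $(\iota_0,\varphi_0)\in\mathcal P$ with $n\mu\iota_0\leq\iota$ and $n\mu\varphi_0\leq\varphi$.

Use cloud precoding for a fraction $1-n\mu$ of each file, and the point $(\iota_0,\varphi_0)$ for the rest. By Cor.~\ref{cor:corners} and file splitting, the load $n\mu\varphi_0$ can be divided in any proportion between the fronthaul and the D2D links. Since $r_F\delta\geq1-n\mu$, it can be divided so that $\phi_F\leq r_F\delta$ and $\phi_D\leq r_D\delta$. Moreover, $\delta_E=1+n\mu\iota_0\leq\delta$. Block-Markov encoding then achieves the pipelined NDT $\delta$.

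\end{document}
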